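\documentclass[12pt]{amsart}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}
\title[Module-infinite $C^*$-algebras]
{A short proof of the Pavlov--Troitsky theorem on module-infinite
$C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov and Troitsky showed that all countably generated self-dual
Hilbert modules over a separable unital $C^*$-algebra $A$ are finitely
generated projective exactly when $\wh A$ has no finite-dimensional
isolated point.

We give a short proof based on the continuous functional calculus and
one maximal abelian subalgebra of $A$. Separability is not needed.
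\end{abstract}

\maketitle

\section{Introduction}

A locally compact group has Kazhdan's property (T) \cite{Kazhdan} when
its trivial representation is isolated in the unitary dual. Analogues in
terms of bimodules were given by Connes and Jones \cite{CJ} for von
Neumann algebras and by Bekka \cite{Bekka} for $C^*$-algebras. Pavlov
and Troitsky \cite{PT} carried over the condition on the dual directly,
and found that it governs self-duality of Hilbert modules. Their later
paper \cite{PT2} compares it with Bekka's condition.

\begin{dfn}[\cite{PT}]
A unital $C^*$-algebra $A$ has \emph{property} $\mathrm{(T_1P)}$ if
$\{\rho\}$ is open in $\wh A$ for some finite-dimensional irreducible
representation $\rho$.
\end{dfn}

\begin{dfn}[\cite{Tro}]
A unital $C^*$-algebra $A$ is MI (\emph{module-infinite}) if, among
countably generated Hilbert $A$-modules, the self-dual ones are exactly
the finitely generated projective ones.
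\end{dfn}

\medskip\noindent
{\bf Main Theorem.}\ \emph{A unital $C^*$-algebra is {\rm MI} if and
only if it does not have property $\mathrm{(T_1P)}$.}

\medskip
For separable algebras this is the main theorem of \cite{PT}. The
commutative case had been studied by Troitsky \cite{Tro}, and Frank
\cite[Theorem 6.1]{FrankMN} had classified the countably generated
self-dual modules over monotone complete algebras.

The proof in \cite{PT} embeds the module in $l_2(A)$ by Kasparov's
stabilization theorem and builds an approximate block decomposition of
the resulting projection. It then uses Dixmier's theorem on separated
points of $\operatorname{Prim}(A)$, which is where separability enters,
and handles two cases with Kadison's transitivity theorem. The opposite
implication uses the Dauns--Hofmann theorem.

The proof below needs none of these four theorems, and no block
decomposition or division into cases. Failure of $\mathrm{(T_1P)}$ means
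that every non-zero ideal is infinite-dimensional. Given a countably
generated module that is not finitely generated projective, we then find
unit vectors $y_n$ that are orthogonal in two senses:
$$
\<y_n,y_m\>=0\quad\text{and}\quad
\<y_n,y_n\>\<y_m,y_m\>=0\qquad(n\ne m).
$$
The first relation comes from disjointly supported functions of one
operator on the module. The second comes from disjointly supported
functions in a maximal abelian subalgebra of $A$. The functional
$\sum_n\<y_n,\cdot\,\>$ shows that the module is not self-dual.

\begin{rk}
The plan of summing a functional along an orthogonal sequence is that of
\cite{Tro,PT}. Its model is the familiar functional on $l_2(A)$ defined
by orthogonal positive elements of $A$ (see \cite{FrankZAA} and
\cite[Definition 2.1]{BL}). The operator we use is the usual strictly
positive compact operator on a countably generated module
(cf.~\cite{MP}). Lemma~\ref{lem:masa} adapts to ideals the classical
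argument that a $C^*$-algebra with a finite-dimensional maximal abelian
subalgebra is finite-dimensional (cf.~\cite[Exercise 4.6.12]{KR}). The
other lemmas are standard facts, proved here for completeness. The
simplification lies in Proposition~\ref{prop:key} and its use in
Theorem~\ref{teo:MI}.
\end{rk}

\section{Preliminaries and notation}

Throughout, $A$ is a unital $C^*$-algebra, ideals are closed and
two-sided, and dimensions are taken over $\mathbb C$. The open subsets
of $\wh A$ in the Fell topology are the sets
$\wh I=\{\pi:\pi(I)\ne0\}$, where $I$ is an ideal
\cite[\S\S3.1, 3.2, 3.4]{Dix}.

Hilbert modules are right modules, with inner product linear in the
second variable; see \cite{Lance}. The adjointable operators on such a
module $\M$ form a $C^*$-algebra. For a submodule $\N\subset\M$, not
necessarily closed, $I(\N)$ denotes the closed linear span of
$\<\N,\N\>$. This is an ideal of $A$, and it is non-zero if $\N\ne0$.

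The module $\M$ is \emph{countably generated} if the $A$-linear span of
some sequence is dense in it. It is \emph{self-dual} if every bounded
$A$-linear map $\M\to A$ has the form $\<y,\cdot\,\>$ with $y\in\M$. It
is \emph{finitely generated projective} if it is isomorphic to an
orthogonal direct summand of some $A^n$; this agrees with the algebraic
notion \cite[\S15.4]{WO}. Since $A^n$ is self-dual and self-duality
passes to orthogonal summands, finitely generated projective modules are
self-dual.

\section{Some properties of maximal abelian subalgebras}

Fix a maximal abelian $*$-subalgebra $D$ of $A$. It is closed and
contains every element that commutes with it. In particular $1\in D$,
and we identify $D$ with $C(X)$ for a compact Hausdorff space $X$. For
an ideal $I$ of $A$ put
$$
F(I)=\{t\in X:\ d(t)=0\text{ for all }d\in D\text{ with }Id=0\}.
$$

\begin{lem}\label{lem:masa}
If $F=F(I)$ is finite, then $\dim I\le|F|^2$.
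\end{lem}

\begin{proof}
The set $\{d\in D:Id=0\}$ is an ideal of $C(X)$, so it consists of all
functions vanishing on $F$. Taking adjoints, we see that these functions
annihilate $I$ on both sides. For $s\in F$ choose $e_s\in D$ equal to
$1$ at $s$ and to $0$ on the rest of $F$. Then
$I=\sum_{s,t\in F}e_sIe_t$, and
$$
du=d(s)u,\qquad ud=d(t)u\qquad(u\in e_sIe_t,\ d\in D).
$$
Let $u,v\in e_sIe_t$ with $u\ne0$. By these relations and their
adjoints, $uu^*$ and $u^*v$ commute with $D$, and so belong to $D$.
Hence
$$
(uu^*)(s)\,v=uu^*v=(u^*v)(t)\,u.
$$
The scalar $(uu^*)(s)$ is non-zero because $uu^*u\ne0$. Thus
$v\in\mathbb Cu$, and $\dim e_sIe_t\le1$.
\end{proof}

\begin{prop}\label{prop:key}
Let $I_1,I_2,\dots$ be ideals of $A$ with $n^2\le\dim I_n\le\infty$.
Then there are an infinite set $\Lambda\subset\mathbb N$ and
self-adjoint elements $d_n\in A$, $n\in\Lambda$, such that $I_nd_n\ne0$
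and $d_nd_m=0$ for $n\ne m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:masa}, $F(I_n)$ has at least $n$ points, so we can
choose distinct points $t_n\in F(I_n)$.

Suppose that an open set $W\subset X$ contains infinitely many $t_n$.
Take open neighborhoods in $W$ of two of them, with disjoint closures.
For at least one of these neighborhoods, say $U$, the open set
$W\setminus\overline U$ still contains infinitely many $t_n$. Starting
with $W=X$ and repeating with $W\setminus\overline U$, we obtain
pairwise disjoint open sets $U_n\ni t_n$ for $n$ in an infinite set
$\Lambda$.

By Urysohn's lemma there are real functions $d_n\in C(X)$ vanishing
outside $U_n$ with $d_n(t_n)=1$. Since $t_n\in F(I_n)$, we have
$I_nd_n\ne0$.
\end{proof}

\section{The property MI}

Let $\M$ be a Hilbert $A$-module with generators $x_1,x_2,\dots$, scaled
so that $\sum_i\|x_i\|^2<\infty$. The formula
\begin{equation}\label{eq:h}
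hx=\sum_{i=1}^\infty x_i\<x_i,x\>
\end{equation}
defines a positive adjointable operator on $\M$, and the series
converges in operator norm. From
$\<y,hy\>=\sum_i\<y,x_i\>\<y,x_i\>^*$ we get
\begin{equation}\label{eq:est}
\|\<y,x_i\>\|^2\le\|y\|\,\|hy\|\qquad(y\in\M,\ i\in\mathbb N).
\end{equation}
In particular, $h$ is injective.

\begin{lem}\label{lem:gap}
If the spectrum of $h$ misses $(0,\e)$ for some $\e>0$, then $\M$ is
finitely generated projective.
\end{lem}

\begin{proof}
The characteristic function $\chi$ of $\{0\}$ is continuous on the
spectrum, and $h\chi(h)=0$. By injectivity $\chi(h)=0$, so $h$ is
invertible. Hence some partial sum $h_n$ of \eqref{eq:h} is invertible.
Now $h_n=S^*S$, where $S:\M\to A^n$ is given by
$Sx=(\<x_i,x\>)_{i\le n}$. Thus $V=Sh_n^{-1/2}$ satisfies $V^*V=1$ and
identifies $\M$ with the range of the projection $VV^*$ on $A^n$.
\end{proof}

\begin{teo}\label{teo:MI}
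If every non-zero ideal of $A$ is infinite-dimensional, then $A$ is
{\rm MI}.
\end{teo}

\begin{proof}
Let $\M$ be countably generated but not finitely generated projective.
By Lemma~\ref{lem:gap}, the spectrum of $h$ accumulates at $0$. So there
are real continuous functions $g_n$ with pairwise disjoint supports,
$\operatorname{supp}g_n\subset(0,4^{-n})$, such that
$$
\M_n:=g_n(h)\M\ne0.
$$
These submodules are pairwise orthogonal. On $\M_n$ the operator $h$
agrees with $\min(h,4^{-n})$, so \eqref{eq:est} gives
\begin{equation}\label{eq:small}
\|\<y,x_i\>\|\le2^{-n}\|y\|\qquad(y\in\M_n,\ i\in\mathbb N).
\end{equation}

The ideals $I(\M_n)$ are non-zero, hence infinite-dimensional. Take
$\Lambda$ and $d_n$ for them from Proposition~\ref{prop:key}. Since
$I(\M_n)d_n\ne0$, there are unit vectors
$$
y_n\in\M_nd_n\subset\M_n\qquad(n\in\Lambda).
$$
They are pairwise orthogonal. Moreover, the positive elements
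$\<y_n,y_n\>\in d_nAd_n$ have pairwise products zero. Therefore, for
every finite non-empty $E\subset\Lambda$,
$$
\Bigl\|\sum_{n\in E}y_n\Bigr\|^2
=\Bigl\|\sum_{n\in E}\<y_n,y_n\>\Bigr\|=1.
$$
So the partial sums of the series
$$
\beta(x)=\sum_{n\in\Lambda}\<y_n,x\>
$$
are $A$-linear maps of norm at most $1$. By \eqref{eq:small} they
converge in norm at each generator, hence on a dense submodule, and
hence at every $x\in\M$. Thus $\beta:\M\to A$ is bounded and $A$-linear.

If $\beta=\<y,\cdot\,\>$ with $y\in\M$, then
$\<y,y_n\>=\beta(y_n)=\<y_n,y_n\>$ for all $n\in\Lambda$. Every term of
the convergent series $\beta(y)$ then has norm $1$, which is impossible.
So $\M$ is not self-dual.
\end{proof}

\section{Ideals and spectra of MI-algebras}

\begin{lem}\label{lem:ideal}
The algebra $A$ has property $\mathrm{(T_1P)}$ if and only if it has a
non-zero finite-dimensional ideal.
\end{lem}

\begin{proof}
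Let $\{\rho\}=\wh I$ with $\rho$ finite-dimensional. Then $I\ne0$. An
element of $I\cap\ker\rho$ vanishes in every irreducible representation
of $A$, so it is zero. Hence $\dim I<\infty$.

Conversely, let $I$ be a non-zero finite-dimensional ideal. Its unit $z$
is central in $A$, since $az=zaz=za$ for $a\in A$. Thus
$A=I\oplus(1-z)A$. Passing to a summand, we may assume that $I$ is a
full matrix algebra. Then the open set $\wh I$ consists of the single
finite-dimensional representation $a\mapsto za$.
\end{proof}

\begin{lem}\label{lem:notMI}
If $A$ has a non-zero finite-dimensional ideal $I$, then $A$ is not
{\rm MI}.
\end{lem}

\begin{proof}
Let $z$ be the unit of $I$. Consider the Hilbert $A$-module $l_2(I)$ of
sequences $(a_i)$ in $I$ for which $\sum a_i^*a_i$ converges. It is
generated by the vectors $e_i$ having $z$ in the $i$-th place and $0$
elsewhere. It is infinite-dimensional, while each submodule $xA=xI$ is
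finite-dimensional, so it is not finitely generated.

Let $\beta:l_2(I)\to A$ be bounded and $A$-linear. Put
$a_i=\beta(e_i)^*$, which lies in $I$ because $e_i=e_iz$. For
$w_n=\sum_{i\le n}e_ia_i$ we have
$$
\<w_n,w_n\>=\sum_{i\le n}a_i^*a_i=\beta(w_n),
$$
so $\|w_n\|\le\|\beta\|$. A bounded increasing sequence in a
finite-dimensional $C^*$-algebra converges, and hence
$w=(a_i)\in l_2(I)$. The maps $\beta$ and $\<w,\cdot\,\>$ agree on every
$e_i$, so they coincide. Thus $l_2(I)$ is self-dual.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $A$ has $\mathrm{(T_1P)}$, it is not MI by Lemmas~\ref{lem:ideal}
and~\ref{lem:notMI}. Otherwise it is MI by Lemma~\ref{lem:ideal} and
Theorem~\ref{teo:MI}.
\end{proof}

We end with an example and a by-product of the proof.

\begin{ex}
Let $K(H)\subset A\subset B(H)$ with $\dim H=\infty$. Every non-zero
ideal of $A$ contains $K(H)$, so $A$ is MI. This includes the two
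examples of \cite{PT}, the unitization of $K(H)$ and the Toeplitz
algebra, as well as non-separable algebras such as $B(H)$.
\end{ex}

\begin{rk}
The decomposition obtained by Frank \cite[Theorem 6.1]{FrankMN} for
monotone complete algebras holds for every unital $A$: \emph{if $\M$ is
countably generated and self-dual, then $\M(1-z)$ is finitely generated
projective for some central projection $z$ with $\dim zA<\infty$.}

Indeed, as $g$ runs over the real continuous functions supported in
$(0,\e)$, the ideals $I(g(h)\M)$ form an upward directed family. Let
$J_\e$ be their union. If every $J_\e$ were infinite-dimensional, we
could successively choose the functions $g_n$ in the proof of
Theorem~\ref{teo:MI} so that $\dim I(\M_n)\ge n^2$. That proof would
then show that $\M$ is not self-dual. So some $J_\e$ is a
finite-dimensional ideal $zA$, possibly zero, and all the corresponding
operators $g(h)$ vanish on $\M(1-z)$. The restriction of $h$ to
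$\M(1-z)$ therefore has no spectrum in $(0,\e)$. It is the operator
\eqref{eq:h} for the generators $x_i(1-z)$, so Lemma~\ref{lem:gap}
applies.
\end{rk}

\end{document}
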